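\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Om}{\Omega}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\pr}{\mathrm{pr}}

\title{Delooping the Fiber of the Iterated Suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an odd sphere, the suspension and the double suspension are both inclusions of homotopy fibers, by theorems of James and Gray. Gray's construction applies to the iterated suspension $S^n\to\Om^kS^{n+k}$ as long as $k\le n+1$.

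We show that this bound is exact. If $n+1$ is not a power of $2$, the iterated suspension is $2$-locally a fiber inclusion if and only if $k\le n+1$, and integrally a fiber inclusion if and only if, in addition, $n$ is odd. We also determine, at every prime, the odd spheres for which the fiber of the iterated suspension is a loop space for infinitely many $k$. They are the spheres that are loop spaces themselves.
\end{abstract}

\section{Introduction}

Every map has a homotopy fiber, but few maps are themselves the inclusion of a homotopy fiber. Those that are play the role of normal subgroups: after looping, their homotopy quotient is again a loop space. This paper is concerned with the iterated suspension
$$E^k:S^n\to\Om^kS^{n+k}\qquad(n\ge2,\ 1\le k\le\infty),$$
where for $k=\infty$ the target is $QS^n=\Om^\infty\Sigma^\infty S^n$. If $W_k$ denotes its homotopy fiber, we have a sequence
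$$\Om S^n\to\Om^{k+1}S^{n+k}\to W_k\to S^n\to\Om^kS^{n+k},$$
and the problem is to decide when it can be continued one step to the right.

\begin{defn}
A map $f:X\to Y$ of pointed connected spaces is \emph{principal} if there is a map $Y\to B$ to a connected space such that $X\to Y\to B$ is a homotopy fibration sequence. A map of simply connected spaces is \emph{principal at $p$} if its localization at the prime $p$ is principal.
\end{defn}

\begin{rem}
In the terminology of \cite{FS} and \cite{Pre}, $f$ is principal when $\Om f$ is \emph{homotopy normal}. The homotopy fiber of $f$ is then the loop space $\Om B$. If $X$ and $Y$ are simply connected then so is $B$, and therefore a principal map of such spaces is principal at every prime.
\end{rem}

\begin{example}
The EHP sequence $S^n\to\Om S^{n+1}\to\Om S^{2n+1}$ of James \cite{Ja2} shows that $E^1$ is principal for odd $n$, and principal at $2$ for all $n$.
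\end{example}

\begin{example}
Gray \cite{Gr} constructed a classifying space for the fiber of the double suspension by showing that $E^2$ is principal for odd $n$. See \cite{Th} and \cite{ST} for later work on this space.
\end{example}

\subsection*{Main results}

The input to Gray's construction is a retraction of $\Sigma^{n+1}\Om^kS^{n+k}$ onto its bottom cell. The evaluation map supplies one whenever $k\le n+1$, so the construction gives the following. We recall the proof in \S\ref{existence}, and claim no novelty for it.

\begin{thm}[James, Gray]\label{gray}
If $k\le n+1$, then $E^k$ is principal at $2$. If moreover $n$ is odd, then $E^k$ is principal.
\end{thm}

To our knowledge it has remained open whether the restriction $k\le n+1$ is needed, and whether the fiber of the iterated suspension of an odd sphere always has a classifying space. Our main theorem answers the first question.

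\begin{thma}
Suppose that $n+1$ is not a power of $2$, and let $1\le k\le\infty$.
\begin{enumerate}[\upshape(a)]
\item The map $E^k:S^n\to\Om^kS^{n+k}$ is principal at $2$ if and only if $k\le n+1$.
\item It is principal if and only if $n$ is odd and $k\le n+1$.
\end{enumerate}
\end{thma}

The proof goes as follows. If $E^k$ is principal, its fiber acts on $S^n$. In \S\ref{action} we use this action to build a complex that maps to $\Om^kS^{n+k}$, and apply a James--Hopf map. The outcome is a stable self-map of a stunted projective space. As soon as $k\ge n+2$, it yields a mapping cone in which $\Sq^{2n+2}$ is nonzero on the bottom class. The algebra of \S\ref{algebra} shows that this forces $n+1$ to be a power of $2$, and the argument is assembled in \S\ref{range}.

Some condition on $n$ is necessary in Theorem A, since every iterated suspension of $S^3$ is principal. The next theorem, proved in \S\ref{deloop}, finds all odd spheres that behave in this way. It also answers the second question, which concerns arbitrary deloopings of $W_k$.

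\begin{thmb}
Let $n\ge3$ be odd and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E^k$ is principal at $p$ for every finite $k$.
\item The $p$-localization of $W_k$ is a loop space for infinitely many $k$.
\item Either $n=3$, or $n+1$ divides $2p-2$.
\end{enumerate}
\end{thmb}

\begin{rem}
Thus the set of positive integers $k$ for which $E^k$ is principal is empty for even $n$, contains every $k$ for $n=3$, and is exactly $\{1,\dots,n+1\}$ for odd $n$ not of the form $2^j-1$. For $n=2^j-1\ge7$ we prove less: the set is finite and contains $\{1,\dots,n+1\}$, but we do not determine it.
\end{rem}

The link between iterated suspensions and stunted projective spaces goes back to James \cite{Ja1}. The obstruction in Theorem A was suggested by the work of Kuhn \cite{Ku} on James--Hopf maps and of Behrens \cite{Be} on the Goodwillie tower of a sphere, although their results are not used. The main ingredient of Theorem B is McGibbon's theorem \cite{McG} on Neisendorfer's localization \cite{Nei}, which he used to recover finite complexes from the fibers of their maps to infinite loop spaces.

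\section{Preliminaries}

Spaces are pointed and have the homotopy type of CW complexes. Homology and cohomology have coefficients in $\F_2$ unless other coefficients are shown. We fix $n\ge2$ and write
$$X_k=\Om^kS^{n+k},\qquad X_\infty=QS^n.$$

Let $P_a^m=\RP^m/\RP^{a-1}$, where $a\le m\le\infty$. Its reduced cohomology has basis $t^i$ $(a\le i\le m)$, and $\Sq^rt^i=\binom ir t^{i+r}$, with $t^i=0$ for $i>m$.

The Dyer--Lashof operations on the homology of an infinite loop space are denoted by $Q^a$, and we put $Q_iv=Q^{|v|+i}v$. Thus $Q_iv$ has degree $2|v|+i$, and $Q_0v=v^2$. The operations $Q^a$ commute with infinite loop maps and with the homology suspension $\sigma$. For connected $Y$, the algebra $H_*(QY)$ is polynomial on a set that contains a basis of $\tilde H_*(Y)$. The stable evaluation map induces a retraction $\tilde H_*(QY)\to\tilde H_*(Y)$ which annihilates every class $Q^av$. See \cite[I]{CLM} for these facts.

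The following theorem collects standard properties of the configuration space model of $X_k$, in which $F$ consists of the configurations of at most two points. Part (a) is from \cite{May}, part (b) from \cite[I, III]{CLM}, and part (c) is a consequence of the stable splitting \cite{Sn}.

\begin{thm}\label{model}
Let $1\le k\le\infty$. The map $E^k$ factors as $S^n\subset F\to X_k$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item The space $F$ is obtained from $S^n$ by attaching the disc bundle $S^{k-1}\times_{\Sigma_2}(D^n\times D^n)$ along its sphere bundle. The attaching map is induced by
$$\partial(D^n\times D^n)\to S^n\vee S^n\to S^n.$$
In particular, $T:=F/S^n$ is the Thom space $\Sigma^nP_n^{n+k-1}$.
\item Let $\iota\in H_n(QS^n)$ be the generator. Then $H_*(X_k)$ embeds in $H_*(QS^n)$ as the polynomial algebra on the primitive classes
$$Q_{i_1}\cdots Q_{i_r}\iota,\qquad r\ge0,\quad 1\le i_1\le\dots\le i_r<k,$$
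and $\tilde H_*(F)$ embeds as the span of $\iota$ and the $Q_i\iota$ with $0\le i<k$.
\item There is a James--Hopf map $j:X_k\to QT$ whose restriction to $F$ is homotopic to the composite $F\to T\to QT$.
\end{enumerate}
\end{thm}

We keep the notation $F$, $T$, $j$ throughout, and write $b\in H_{2n}(T)$ for the bottom class. It is the image of $Q_0\iota=\iota^2\in H_{2n}(F)$.

\begin{lem}\label{cone}
There is a map $\alpha:A\to S^n$ whose mapping cone is homotopy equivalent to $F$ relative to $S^n$. In particular, $E^k\alpha$ is null-homotopic, and $\alpha$ is zero on reduced cohomology.
\end{lem}

\begin{proof}
A point $(v,v)$ with $v\in\partial D^n$ is fixed by $\Sigma_2$. It therefore defines a section of the sphere bundle in Theorem \ref{model}(a), and the attaching map is constant on this section. Let $A$ be the sphere bundle with the section collapsed. The disc bundle with the section collapsed is contractible, which proves the first claim. It follows that $\alpha$ is null-homotopic in $F$, and hence in $X_k$. The last claim holds because $E^k$ is surjective on cohomology.
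\end{proof}

\begin{lem}\label{primitive}
Every primitive class in $H_{4n+1}(X_k)$ comes from $H_{4n+1}(F)$.
\end{lem}

\begin{proof}
The primitives of $H_*(X_k)$ are spanned by the iterated squares of the polynomial generators. These are the classes $Q_{i_1}\cdots Q_{i_r}\iota$ with $0\le i_1\le\dots\le i_r<k$. For $r\ge3$ such a class has degree at least $8n>4n+1$. For $r=2$ it has degree $4n+i_1+2i_2$, which differs from $4n+1$ because $i_1\le i_2$. The classes with $r\le1$ come from $F$.
\end{proof}

\section{Two constructions of a base space}\label{existence}

\subsection{Gray's construction}

\begin{proof}[Proof of Theorem \ref{gray}]
Let $V$ be the homotopy fiber of the map $e:S^{n+1}\to\Om^{k-1}S^{n+k}$ adjoint to the identity. There is a fibration $X_k\to V\to S^{n+1}$, and trivializing it over the top cell gives $V/X_k\simeq S^{n+1}\wedge(X_k)_+$. Since $k\le n+1$, the evaluation $\Sigma^kX_k\to S^{n+k}$ suspends to a map $\Sigma^{n+1}X_k\to S^{2n+1}$. We obtain a map of pairs
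$$h:(V,X_k)\to(S^{2n+1},*)$$
which is an isomorphism on $H_{2n+1}(-;\Z)$.

Let $B$ be the homotopy fiber of $h:V\to S^{2n+1}$, and let $Z$ be the homotopy fiber of the resulting map $X_k\to B$. The homotopy fiber of $X_k\to V$ is $\Om S^{n+1}$, so $h$ induces a map
$$H:\Om S^{n+1}\to\Om S^{2n+1}.$$
Taking fibers in the other order shows that $Z$ is also the homotopy fiber of $H$, and that $Z\to X_k$ is the composite $Z\to\Om S^{n+1}\to X_k$.

The adjoint of $H$ is the composite $\Sigma\Om S^{n+1}\to V/X_k\to S^{2n+1}$. For $k=1$ the space $V$ is contractible, so the first map is an equivalence. By naturality, for general $k$ the first map induces on $H_{2n+1}(-;\Z)$ the isomorphism $H_n(X_1;\Z)\to H_n(X_k;\Z)$. Hence $H$ is an isomorphism on $H^{2n}(-;\Z)$.

Now $H^*(\Om S^{2n+1};\Z)$ is a divided power algebra $\Gamma[v]$. For odd $n$, the ring $H^*(\Om S^{n+1};\Z)=\Lambda[u]\otimes\Gamma[v]$ is free over it on $1$ and $u$, where $|u|=n$. For even $n$ this ring is $\Gamma[u]$, and the same is true $2$-locally. Indeed, $\gamma_i(v)$ maps to $\pm\frac{(2i)!}{2^ii!}\gamma_{2i}(u)$, we have $u\gamma_{2i}(u)=(2i+1)\gamma_{2i+1}(u)$, and both coefficients are odd. By the Eilenberg--Moore spectral sequence, the simply connected space $Z$ is equivalent to $S^n$, integrally for odd $n$ and at $2$ for even $n$. The map $Z\to X_k$ is an isomorphism on $\pi_n$, so the equivalence can be chosen to identify it with $E^k$.
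\end{proof}

\subsection{Spheres that are groups}

\begin{prop}\label{group}
If $G$ is a connected, well-pointed topological group, then $G\to\Om^k\Sigma^kG$ is principal for every finite $k$.
\end{prop}

\begin{proof}
Let $M$ be the space of maps $D^k\to S^{k-1}*G$ that extend the inclusion of $S^{k-1}$ in the join. Left translation makes $M$ a $G$-space. The map $G\to M$ that sends $g$ to the disc $S^{k-1}*\{g\}$ is an orbit map, so it is the fiber inclusion of $M\to EG\times_GM$. Collapsing the contractible subspace $S^{k-1}*\{1\}$ is an equivalence $S^{k-1}*G\to\Sigma^kG$. It induces an equivalence $M\to\Om^k\Sigma^kG$, which carries the orbit map to the iterated suspension.
\end{proof}

\section{Steenrod operations on stunted projective spaces}\label{algebra}

This section is purely algebraic. Binomial coefficients are taken modulo $2$, and we use the fact that $\binom is$, for $s$ a power of $2$, is the corresponding binary digit of $i$.

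\begin{lem}\label{hom}
Suppose that $n+1$ is not a power of $2$, and let $n\le m\le\infty$. Every homomorphism $\varphi:\tilde H^*(P_n^m)\to\tilde H^{*-n}(P_n^m)$ that commutes with the Steenrod squares is zero.
\end{lem}

\begin{proof}
Suppose not, and let $a$ be minimal with $\varphi(t^a)\ne0$. Then $2n\le a\le m$ and $\varphi(t^a)=t^{a-n}$.

Write $a+1=s'(2q+1)$, with $s'$ a power of $2$. If $q\ge1$, then $a-s'=2qs'-1$ is at least $a/2\ge n$, and $t^a=\Sq^{s'}t^{a-s'}$. This contradicts minimality. Hence $a=2r-1$, where $r$ is a power of $2$ and $r\ge n+1$.

Let $s$ be the largest power of $2$ dividing $n+1$. By hypothesis $s\le n<r$. The number $a-n=2r-(n+1)$ is an odd multiple of $s$, and $a-n+s\le m$. Therefore
$$\varphi(\Sq^st^a)=\Sq^st^{a-n}=t^{a-n+s}\ne0,$$
so that $\varphi(t^{a+s})\ne0$. But $t^{a+s}=\Sq^rt^{r+s-1}$ with $n\le r+s-1<a$. This again contradicts minimality.
\end{proof}

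\begin{notation}
For $d\ge1$, define modules $M_d$ and $N_d$ over the Steenrod algebra as follows.
\begin{enumerate}
\item $M_d$ has a basis $x_a$ $(a\ge d)$, with $|x_a|=a$ and $\Sq^rx_a=\binom{a-1}rx_{a+r}$.
\item $N_d$ has a basis $e_c$ $(d\le c\le2d)$, with $|e_c|=d+c$ and $\Sq^re_c=\binom{c-1}re_{c+r}$. Here $e_c=0$ for $c>2d$.
\end{enumerate}
Thus $M_{n+1}=\tilde H^*(\Sigma P_n^\infty)$ and $N_{n+1}=\tilde H^*(\Sigma^{n+2}P_n^{2n+1})$.
\end{notation}

The next statement is in the spirit of Adem's theorem on maps of Hopf invariant one.

\begin{prop}\label{ext}
Let $0\to N_d\to K\to M_d\to0$ be an exact sequence of modules over the Steenrod algebra, and let $x\in K$ be the nonzero class of degree $d$. If $\Sq^{2d}x\ne0$, then $d$ is a power of $2$.
\end{prop}

\begin{proof}
We show that an even $d$ can be replaced by $d/2$, and that an odd $d\ge3$ cannot occur.

\emph{Suppose that $d$ is even.} Let $K^{\mathrm{odd}}$ be the sum of the components of $K$ of odd degree. For odd $a>d$ we have $x_a=\Sq^1x_{a-1}$. Hence $K^{\mathrm{odd}}$ is spanned by elements in the image of $\Sq^1$ and by the $e_c$ with $c$ odd. All of these are annihilated by $\Sq^1$. Since $\Sq^{2r+1}=\Sq^1\Sq^{2r}$, every odd square annihilates $K^{\mathrm{odd}}$, which is therefore a submodule.

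The quotient $K/K^{\mathrm{odd}}$ is concentrated in even degrees. Let $K'$ be this quotient with all degrees halved, and let $\Sq^r$ act on it as $\Sq^{2r}$. The Adem relations hold in $K'$, because odd squares act trivially on the quotient and
$$\binom{2i-1}{2r}=\binom{i-1}{r}.$$
The same congruence shows that the classes $x_{2a}$ and $e_{2c}$ give an exact sequence $0\to N_{d/2}\to K'\to M_{d/2}\to0$. In $K'$ we have $\Sq^dx\ne0$, which is the hypothesis for $d/2$.

\emph{Suppose that $d\ge3$ is odd.} In degrees below $2d$ we may identify $K$ with $M_d$. In particular $\Sq^1x=0$. For $d\le c\le2d$, the class $\Sq^cx$ maps to zero in $M_d$, so
$$\Sq^cx=\epsilon_ce_c,\qquad\epsilon_c\in\F_2,\quad\epsilon_{2d}=1.$$
Apply the Adem relations
$$\Sq^1\Sq^c=(c-1)\Sq^{c+1},\qquad\Sq^2\Sq^c=\binom{c-1}2\Sq^{c+2}+\Sq^{c+1}\Sq^1$$
to $x$, and compare with the action on $N_d$. Provided that both indices lie in $[d,2d]$, we get
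$$\epsilon_c=\epsilon_{c+1}\ \text{ for even }c,\qquad\epsilon_c=\epsilon_{c+2}\ \text{ for }c\equiv0,3\pmod4.$$
Under the same proviso, we therefore have each of the equalities
$$\epsilon_{4q+2}=\epsilon_{4q}=\epsilon_{4q+1}=\epsilon_{4q-1}=\epsilon_{4q-2}.$$
As $2d\equiv2\pmod4$, we can descend along these chains from $\epsilon_{2d}=1$. The result is
\begin{equation}\label{descent}
\epsilon_{d+1}=1\ \text{ if }d\equiv1\pmod4,\qquad\epsilon_d=1\ \text{ if }d\equiv3\pmod4.
\end{equation}

On the other hand, in degrees below $2d$ we have
$$\Sq^{d-1}x=x_{2d-1}=\Sq^1x_{2d-2}=\Sq^2x_{2d-3},\qquad\Sq^1x_{2d-3}=0.$$
Here we use $2d-3\ge d$ and $2d-4\equiv2\pmod4$. It follows that
$$\Sq^dx=\Sq^1\Sq^{d-1}x=\Sq^1\Sq^1x_{2d-2}=0.$$
If $d\equiv1\pmod4$, it also follows that
$$\Sq^{d+1}x=\Sq^2\Sq^{d-1}x=\Sq^2\Sq^2x_{2d-3}=\Sq^3\Sq^1x_{2d-3}=0.$$
Both cases of \eqref{descent} are thus impossible.
\end{proof}

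\section{From an action to a Hopf invariant}\label{action}

\subsection{The action of the fiber}

The only property of a principal map that we need is the following one.

\begin{lem}\label{holonomy}
Let $f:X\to Y$ be principal, and let $\alpha:A\to X$ be a map with $f\alpha$ null-homotopic. Then there is a map $\mu:A\times X\to X$ which restricts to $(\alpha,1_X)$ on $A\vee X$ and satisfies $f\mu\simeq f\circ\pr_2$.
\end{lem}

\begin{proof}
We may take $X$ to be the standard homotopy fiber of a map $Y\to B$. Concatenation of paths defines a map $\Om B\times X\to X$, whose composite with $f$ is $f\circ\pr_2$. Its restrictions to the two axes are homotopic to the connecting map and to the identity. By exactness, $\alpha$ lifts up to homotopy to $\Om B$. Composing with such a lift gives $\mu$, which the homotopy extension property allows us to adjust on $A\vee X$.
\end{proof}

For the rest of this section we assume that $k\ge n+2$ and that $E^k$ is principal at $2$. We localize all spaces at $2$ without changing the notation; the dimension of a localized complex refers to its local cells. Let $\alpha:A\to S^n$ be the map of Lemma \ref{cone}, and let $\mu:A\times S^n\to S^n$ be given by Lemma \ref{holonomy}.

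Let $J$ be the second stage of the James construction on $S^n$. It is the quotient of $S^n\times S^n$ in which the two axes are identified, and $J/S^n=S^n\wedge S^n$. The two maps
$$\phi_0,\phi_1:A\times S^n\to J,\qquad\phi_0(a,s)=[\alpha(a),s],\quad\phi_1(a,s)=\mu(a,s)\in S^n\subset J$$
agree on $A\vee S^n$.

\begin{defn}
Let $Y$ be obtained from $J$ by attaching $A\times S^n\times I$ along
$$(A\times S^n\times\partial I)\cup\bigl((A\vee S^n)\times I\bigr),$$
using $\phi_0$ and $\phi_1$ on the two ends and the constant homotopy on the wedge.
\end{defn}

\begin{prop}\label{complex}
The space $Y$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item $Y/S^n\simeq\Sigma^nF$, with bottom cell $J/S^n$.
\item There is a map $f:Y\to X_k$ which sends the generator of $H_{2n}(J)$ to $\iota^2$.
\item Every class in $H_{4n+1}(Y)$ is primitive.
\end{enumerate}
\end{prop}

\begin{proof}
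(a) Collapsing $S^n$ turns $J$ into $S^n\wedge S^n$. It turns the attached cylinder into the reduced cone on $A\wedge S^n$, attached by $\alpha\wedge1$. Now apply Lemma \ref{cone}.

(b) Let $m:J\to\Om S^{n+1}\to X_k$ be the canonical map. It extends $E^k$, and its composite with $S^n\times S^n\to J$ is homotopic to the loop product of two copies of $E^k$. In particular, it sends the generator of $H_{2n}(J)$ to $\iota^2$. Since $E^k\alpha$ is null-homotopic, we have
$$m\phi_0\simeq E^k\circ\pr_2\simeq m\phi_1.$$
To extend $m$ over $Y$, we need such a homotopy relative to $A\vee S^n$. The restriction map
$$\mathrm{map}_*(A\times S^n,X_k)\to\mathrm{map}_*(A\vee S^n,X_k)$$
is a fibration and a loop map, and multiplication in $X_k$ gives it a homotopy section. It is therefore surjective on $\pi_1$ at every base point. Hence two points of one fiber that are joined by a path in the total space are joined by a path in that fiber. This applies to $m\phi_0$ and $m\phi_1$.

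(c) We must show that products of classes of positive degree vanish in $H^{4n+1}(Y)$. The group $\tilde H^*(Y)$ is spanned by a class $y$ of degree $n$ and by the image of $\tilde H^*(Y/S^n)$. Products of classes in this image vanish, because $Y/S^n$ is a suspension.

It remains to consider $yw$ with $|w|=3n+1$. As $|w|>\dim J$, the class $w$ comes from
$$H^*(Y,J)\cong H^*\bigl((A\times S^n,A\vee S^n)\times(I,\partial I)\bigr).$$
On this group, $y$ acts through its pullback to $A\times S^n\times I$. Since $\alpha$ is zero on reduced cohomology, that pullback is the generator of $H^n(S^n)$, pulled back from the factor $S^n$. By the K\"unneth formula, every element of the displayed group is a cross product having this same generator as a factor. Hence $yw=0$.
\end{proof}

\subsection{A self-map of a stunted projective space}

Since $k\ge n+2$, the class $Q^{2n+1}\iota=Q_{n+1}\iota$ belongs to $H_{3n+1}(F)$. This is where the bound on $k$ enters. We write $z$ for its $n$-fold suspension in $H_{4n+1}(\Sigma^nF)$, and also for the image of that class in $H_{4n+1}(\Sigma^nT)$.

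\begin{prop}\label{selfmap}
There is a map $\gamma:\Sigma^nT\to QT$ such that
$$\gamma_*z=Q^{2n+1}b+c,$$
where $c$ lies in the subspace $H_{4n+1}(T)$ of $H_{4n+1}(QT)$.
\end{prop}

\begin{proof}
The composite $jf:Y\to QT$ is null-homotopic on $S^n$, because $QT$ is $(2n-1)$-connected. By Proposition \ref{complex}(a), it factors through a map $g:\Sigma^nF\to QT$.

The class $z$ lifts to $H_{4n+1}(Y)$, and the lift is primitive by Proposition \ref{complex}(c). Its image under $f_*$ is then primitive, so it comes from $F$ by Lemma \ref{primitive}. Theorem \ref{model}(c) now shows that
$$c:=g_*z\in H_{4n+1}(T).$$

Similarly, $g_*$ sends the bottom class of $\Sigma^nF$ to $j_*(\iota^2)=b$. As $\pi_{2n}T\cong\pi_{2n}QT$, the restriction of $g$ to the bottom cell comes from a map $i:S^{2n}\to T$ with Hurewicz image $b$.

Let $\rho:\Sigma^nF\to QS^{2n}$ be adjoint to $F\to X_k\to QS^n\simeq\Om^nQS^{2n}$. On the bottom cell it is the canonical map. Since the homology suspension commutes with Dyer--Lashof operations, $\rho_*z$ is $Q^{2n+1}$ applied to the bottom class. Therefore
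$$(Q(i)\circ\rho)_*z=Q^{2n+1}b.$$
The difference $g-Q(i)\circ\rho$, formed in the group $[\Sigma^nF,QT]$, vanishes on the bottom cell. It thus factors through a map $\gamma$ defined on $\Sigma^nF/S^{2n}=\Sigma^nT$. Passage to reduced homology is additive for maps out of a suspension, and the formula follows.
\end{proof}

We now convert this homological information into a Steenrod operation.

\begin{prop}\label{hopf}
Let $\gamma$ be as in Proposition \ref{selfmap}, and suppose that its adjoint stable map $\Sigma^nT\to T$ is zero on cohomology. Put $d=n+1$. Then there is an exact sequence $0\to N_d\to K\to M_d\to0$ of modules over the Steenrod algebra in which $\Sq^{2d}$ is nonzero on the class of degree $d$.
\end{prop}

\begin{proof}
Applying the retraction $\tilde H_*(QT)\to\tilde H_*(T)$ to $\gamma_*z$ shows that $c=0$. Put
$$Z=\Sigma^{2n}P_n^{2n+1}\subset\Sigma^nT,\qquad U=\Sigma^{n+1}P_n^\infty\supset\Sigma T.$$
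Then $z$ is the top class of $Z$, and $u=\sigma b$, of degree $2n+1$, is the bottom class of $U$. Restricting $\gamma$ to $Z$ and taking the adjoint gives a map $\Sigma Z\to QU$, which sends $\sigma z$ to $Q^{2n+1}u=u^2$.

By the Freudenthal theorem, $\Om\Sigma U\to QU$ is $(4n+2)$-connected. As $\Sigma Z$ has dimension $4n+2$, our map lifts to $h:\Sigma Z\to\Om\Sigma U$. The group
$$H_{4n+2}(\Om\Sigma U)=H_{4n+2}(U)\oplus\F_2u^2$$
injects into $H_{4n+2}(QU)$, so $h_*\sigma z=u^2$. Let $C$ be the mapping cone of the adjoint $\Sigma^2Z\to\Sigma U$ of $h$. The composite $\Sigma Z\to\Om\Sigma U\to\Om C$ is null-homotopic, and hence
\begin{equation}\label{square}
u^2=0\quad\text{in }H_*(\Om C).
\end{equation}

Let $x\in H^{2n+2}(C)$ be the bottom class, and let $\bar x\in H^{2n+1}(\Om C)$ be its cohomology suspension, so that $\langle\bar x,u\rangle=1$. We claim that $x^2\ne0$. The projective plane $\mathcal P$ of $\Om C$ maps to $C$, and there is an exact sequence
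$$\tilde H^*(\Om C)\xrightarrow{\ \psi\ }\tilde H^*(\Om C\wedge\Om C)\xrightarrow{\ \lambda\ }H^{*+2}(\mathcal P),$$
in which $\psi$ is the reduced coproduct and $\lambda(\bar x\otimes\bar x)$ is the pullback of $x^2$ (see \cite{BT}). If $x^2$ were zero, we could write $\bar x\otimes\bar x=\psi(w)$. This would give $\langle w,u^2\rangle=1$, contrary to \eqref{square}. Thus $\Sq^{2n+2}x=x^2\ne0$.

Finally, the attaching map of $C$ is stably a suspension of the composite $Z\subset\Sigma^nT\to T\subset\Sigma^nP_n^\infty$, so it is zero on cohomology. We obtain an exact sequence
$$0\to\tilde H^*(\Sigma^{2n+3}P_n^{2n+1})\to\tilde H^*(C)\to\tilde H^*(\Sigma^{n+2}P_n^\infty)\to0.$$
Lowering all degrees by $n+1$ gives the required sequence.
\end{proof}

\section{The exact range}\label{range}

For even spheres there is a much simpler obstruction at the odd primes.

\begin{lem}\label{even}
If $n$ is even and $p$ is odd, then $E^k$ is not principal at $p$ for any $1\le k\le\infty$.
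\end{lem}

\begin{proof}
In this proof cohomology has coefficients in $\F_p$. Let $x\in H^n(X_k)$ be a generator. It is pulled back along the stable evaluation map to $S^n$, so all reduced powers vanish on it, and in particular $x^p=0$. Restriction to the divided power algebra $H^*(\Om S^{n+1})$ shows that $x^{p-1}\ne0$.

Suppose that $S^n\to X_k\to B$ is a $p$-local fibration sequence. By the Leray--Hirsch theorem, $H^*(X_k)$ is free over $H^*(B)$ on $1$ and $x$. It follows that $H^n(B)=0$, and hence that $x^2\in H^*(B)$. Then $x^{p-1}$ is a nonzero element of $H^*(B)$ which annihilates $x$. This contradicts freeness.
\end{proof}

All the ingredients of Theorem A are now in place.

\begin{thm}[Theorem A]
Suppose that $n+1$ is not a power of $2$, and let $1\le k\le\infty$. Then $E^k$ is principal at $2$ if and only if $k\le n+1$. It is principal if and only if $n$ is odd and $k\le n+1$.
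\end{thm}

\begin{proof}
The conditions are sufficient by Theorem \ref{gray}.

Suppose that $k\ge n+2$ and that $E^k$ is principal at $2$. Proposition \ref{selfmap} provides a map $\gamma$. Since $T=\Sigma^nP_n^{n+k-1}$, its adjoint stable map $\Sigma^nT\to T$ is zero on cohomology by Lemma \ref{hom}. Proposition \ref{hopf} therefore applies, and Proposition \ref{ext} shows that $n+1$ is a power of $2$. This contradiction proves the first statement.

A principal map is principal at every prime, so the second statement follows from the first and from Lemma \ref{even}.
\end{proof}

\section{Arbitrary deloopings}\label{deloop}

A loop structure on $W_k$ need not come with an action on $S^n$, so the method of \S\ref{action} does not apply to it. Instead, we pass to the limit in $k$ and transport the loop structure to the sphere by a functor that preserves products.

Fix a prime $p$. Let $L$ be the localization functor that inverts the map $B\Z/p\to*$ and all mod $p$ homology equivalences (compare \cite{Nei}). We use the following known results.
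\begin{enumerate}[(L1)]
\item $L$ takes loop spaces to spaces of the homotopy type of loop spaces \cite[3.A]{Far}. By Segal's delooping theorem, this holds for every homotopy functor that preserves finite products up to homotopy \cite[\S1]{Pre}.
\item A map to a connected space is an $L$-equivalence if $L$ takes its homotopy fiber to a contractible space \cite[1.H]{Far}.
\item $L$ takes every simply connected infinite loop space to a contractible space \cite{McG}.
\item $LS^n$ is the $p$-completion $(S^n)^\wedge_p$. This follows from Miller's theorem \cite{Mi}.
\end{enumerate}

We write $\tau_{\le m}$ for the $m$-th Postnikov section.

\begin{lem}\label{compact}
Let $W$ be a simply connected space with finite homotopy groups. If every $\tau_{\le m}W$ is a loop space, then so is $W$.
\end{lem}

\begin{proof}
Let $\mathcal B_m$ be the set of homotopy types of connected spaces $B$ with $\Om B\simeq\tau_{\le m}W$. It is nonempty by hypothesis. It is finite because such a $B$ is simply connected and has finitely many nonzero homotopy groups, which are prescribed and finite; this leaves finitely many choices of $k$-invariants.

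Truncation makes the $\mathcal B_m$ an inverse system, and its limit is nonempty. An element of the limit gives a Postnikov tower $\cdots\to B_{m+1}\to B_m\to\cdots$ with $\Om B_m\simeq\tau_{\le m}W$. Let $B$ be its homotopy limit.

The homotopy classes of maps $W\to\Om B_m$ that induce isomorphisms on $\pi_i$ for $i\le m$ also form an inverse system of nonempty finite sets. A compatible choice of such classes lifts to a map $W\to\Om B$, and this map is an equivalence.
\end{proof}

\begin{thm}[Theorem B]
Let $n\ge3$ be odd and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E^k$ is principal at $p$ for every finite $k$.
\item The $p$-localization of $W_k$ is a loop space for infinitely many $k$.
\item Either $n=3$, or $n+1$ divides $2p-2$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (iii), the space $S^n_{(p)}$ is equivalent to a topological group. This is clear for $n=3$, and is a theorem of Sullivan \cite{Su} in the other cases. Proposition \ref{group} then gives (i), and (i) obviously implies (ii).

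Assume (ii), and let $W$ be the $p$-localization of $W_\infty$. It is simply connected, and its homotopy groups are finite because $n$ is odd. By the Freudenthal theorem, $W_k\to W_\infty$ is $(2n+k-2)$-connected. Hence every Postnikov section of $W$ is a loop space, and by Lemma \ref{compact} so is $W$.

The homotopy fiber of $W\to S^n_{(p)}$ is the simply connected infinite loop space $(QS^{n-1})_{(p)}$. By (L2), (L3) and (L4),
$$LW\simeq(S^n)^\wedge_p.$$
By (L1) this is a loop space, and so it is a connected $p$-compact group. The $p$-adic rational cohomology of its classifying space is polynomial on one generator of degree $n+1$.

By \cite[Theorem 9.7]{DW}, this cohomology is the ring of invariants of a finite subgroup of $GL_r(\Z_p)$, acting on a polynomial ring with $r$ generators of degree $2$. Hence $r=1$, and the subgroup has order $(n+1)/2$. The order of a finite subgroup of $\Z_p^\times$ divides $p-1$ when $p$ is odd, and divides $2$ when $p=2$. This gives (iii).
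\end{proof}

\end{document}
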